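\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{An elementary proof of the cube root rate in the \\ distributional single index model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the distributional single index model, the law of a real response given covariates $X \in \R^d$ depends only on a projection $\alpha_0^{\top}X$ and is stochastically increasing in it. Balabdaoui, Henzi and Looser used bracketing entropy to derive the rate $n^{-1/3}$ for weighted least squares estimators of the conditional distribution functions. We give a short, self-contained proof that needs no entropy bounds, chaining or peeling. It reduces the problem to the maximum of a random walk with negative drift, and it yields an explicit risk bound for every covariate distribution and every finite weighting measure. We also give a direct derivation of the rates for the separated estimators, and we settle the case of weighting by the empirical distribution of the responses, which had been left open. \\[0.5em]
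\textbf{Keywords} \ isotonic distributional regression, offset Rademacher process, single index model
\end{abstract}

\section{Introduction} \label{sec:introduction}
Suppose that the distribution of a response $Y \in \R$ is to be predicted from covariates $X \in \mathcal{X} \subseteq \R^d$. The distributional single index model of \citet{HKZ}, with a linear index, postulates that
\begin{equation} \label{eq:model}
    \PP(Y \leq t \mid X = x) = F_0(\alpha_0^{\top}x, t),
\end{equation}
where the unit vector $\alpha_0$ and the function $F_0$ are unknown, and $F_0$ is non-increasing in its first argument. For binary $Y$, this is an instance of the monotone single index model, whose least squares estimator was analyzed by \citet{BDJ}.

\citet{BHL}, cited as BHL below, estimate $(F_0, \alpha_0)$ by minimizing
\begin{equation} \label{eq:criterion}
    L_n(Q; F, \alpha) = \frac{1}{n}\sum_{i=1}^n \int_{\R} \big(1\{Y_i \leq t\} - F(\alpha^{\top}X_i, t)\big)^2 \, dQ(t)
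\end{equation}
for a weighting measure $Q$. Their main result, Theorem 1, is the rate $O_p(n^{-1/3})$ in $L_2$ for the bundled estimator $\hat{F}_n(\hat{\alpha}_n^{\top}x, t)$. Their proof is the only one we know of. It combines the bracketing entropy of monotone functions with a partition of the sphere, adds a separate entropy calculation for each of two types of $Q$, and concludes with the chaining and peeling results in Section 3.4 of \citet{vdVW}.

In this article we prove that theorem by elementary means. We bound the error at each threshold $t$ separately and integrate over $Q$ only at the end. For fixed $t$, a direction $\alpha$ matters only through the order in which it arranges the sample. Given the order, each level set of a monotone function is an initial segment, and optimizing over segments amounts to maximizing a random walk with negative drift. There are at most $n^{2d}$ orders, and an exponential moment inequality shows that choosing among them adds only $O(d\log(n)/n)$ to the squared error. Apart from basic inequalities, the proof relies on two textbook facts: Sauer's lemma and the maximal inequality for non-negative supermartingales.

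The ingredients have precedents. \citet{MMC} treat thresholds separately for fixed designs, where the estimator is a projection at each $t$; here the thresholds are coupled through $\hat{\alpha}_n$. Symmetrization with a negative quadratic term is the offset method of \citet{LRS}; see also \citet{ZH}. Linearly induced orders were counted by \citet{Cover}. \citet{Dai} take a union bound over them in a sparse monotone single index model and obtain the cube root rate up to logarithmic factors, and \citet{Bellec} combines concentration with a union bound over cones in unimodal regression. Decomposing a loss over level sets goes back to \citet{Schervish}, see also \citet{Ehm}, and the link between monotone estimators and maxima of processes with drift to \citet{Groeneboom}. Our exponential moment inequality follows, up to a constant, from the convex property $(\tau)$ of \citet{Maurey}. A Gaussian version is due to \citet{Vitale}, and \citet{KRV} prove a related bound for offset processes. Our contribution is a combination of these ideas that avoids both entropy and logarithmic losses.

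Section \ref{sec:estimation} defines the estimator, Section \ref{sec:rates} states the rates, and Section \ref{sec:empirical_weight} treats the empirical weighting measure. After a discussion in Section \ref{sec:discussion}, all proofs are given in Appendix \ref{sec:proofs}. We write $\PP$, $\PP^X$, $\PP^Y$ for the laws of $(X,Y)$, $X$, $Y$, add a subscript $n$ for their empirical versions, and abbreviate $\int f \, d\PP$ to $\PP f$. The Euclidean norm is $\|\cdot\|$, its unit sphere is $\mathcal{S}_{d-1}$, and $\|\cdot\|_{\PP^X}$ is the norm of $L_2(\PP^X)$. The variables $\xi_1, \dots, \xi_n$ are independent, uniform on $\{-1,1\}$, and independent of everything else.

\section{Estimation} \label{sec:estimation}
Let $(X_i, Y_i)$, $i = 1, \dots, n$, be independent observations from \eqref{eq:model}. Let $\mathcal{F}$ consist of the pairs $(F, \alpha)$ with $\alpha \in \mathcal{S}_{d-1}$ and a Borel function $F\colon \R^2 \to [0,1]$ that is non-increasing in the first and non-decreasing in the second argument. A function given only for first arguments in the interval $\mathcal{C}_{\alpha} = \{\alpha^{\top}x\colon x \in \mathcal{X}\}$, as in BHL, is extended by $1$ to the left and by $0$ to the right. We assume $(F_0, \alpha_0) \in \mathcal{F}$.

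Throughout, $(\hat{F}_n, \hat{\alpha}_n)$ is any estimator with values in $\mathcal{F}$ such that
\begin{equation} \label{eq:basic}
    L_n(Q; \hat{F}_n, \hat{\alpha}_n) \leq L_n(Q; F_0, \alpha_0).
\end{equation}
This includes every least squares estimator of BHL, whichever minimizer and monotone interpolation are chosen. The error is measured by
\[
    \rho_Q(F, \alpha) = \left(\int_{\R}\int_{\mathcal{X}} \big(F(\alpha^{\top}x, t) - F_0(\alpha_0^{\top}x, t)\big)^2 \, d\PP^X(x) \, dQ(t)\right)^{1/2}.
\]

\section{Convergence rates} \label{sec:rates}

\subsection{Assumptions}
For their Theorem 1, BHL assume that $\mathcal{X}$ is bounded and convex, that $X$ has a density bounded away from zero and infinity, and that $Q$ has either finite support or a bounded density on a compact interval. In the latter case the density bounds must also hold conditionally on $Y$. Of all this, we keep only that $Q$ is a finite Borel measure. The following conditions are needed for the separated estimators alone.

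\begin{assumption} \label{assp:space}
The set $\mathcal{X}$ is bounded and convex, and $X$ has a Lebesgue density that is at least $\underline{p} > 0$ on $\mathcal{X}$.
\end{assumption}

\begin{assumption} \label{assp:derivative}
For all $t$ in a Borel set $A$ with $Q(A) > 0$, the function $F_0(\cdot, t)$ has a continuous, non-vanishing derivative $F_0^{(1)}(\cdot, t)$ on the interior of $\mathcal{C}_{\alpha_0}$.
\end{assumption}

\begin{assumption} \label{assp:index}
On an interval $(\underline{c}, \overline{c}) \subseteq \mathcal{C}_{\alpha_0}$, the density of $\alpha_0^{\top}X$ is at least $\underline{q} > 0$, and $F_0(\cdot, t)$ is $K$-Lipschitz for $Q$-almost all $t$.
\end{assumption}

\subsection{Convergence rate for the bundled estimator}
Our main result contains Theorem 1 of BHL. Define
\[
    r_n = 40\, n^{-2/3} + 256\, d \log(n)/n.
\]

\begin{theorem} \label{thm:bundled}
For every distribution of $X$, every finite Borel measure $Q$ and every $n \geq 1$,
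\[
    \E\big[\rho_Q(\hat{F}_n, \hat{\alpha}_n)^2\big] \leq Q(\R)\, r_n.
\]
In particular, $\rho_Q(\hat{F}_n, \hat{\alpha}_n) = O_p(n^{-1/3})$.
\end{theorem}

The theorem is the integrated form of a bound for a single threshold. Let $\mathcal{G}$ be the class of functions $g(x) = h(\alpha^{\top}x)$ with $\alpha \in \mathcal{S}_{d-1}$ and non-increasing $h\colon \R \to [0,1]$. Put $f_t(x) = F_0(\alpha_0^{\top}x, t)$ and
\begin{align*}
    \ell_{g,t}(x,y) & = (1\{y \leq t\} - g(x))^2 - (1\{y \leq t\} - f_t(x))^2, \\
    \Delta_n(t) & = \sup_{g \in \mathcal{G}} \big\{\|g - f_t\|_{\PP^X}^2 - 2\,\PP_n \ell_{g,t}\big\}.
\end{align*}
Since $f_t \in \mathcal{G}$ and $|\ell_{g,t}| \leq 1$, we have $0 \leq \Delta_n(t) \leq 3$.

\begin{proposition} \label{prop:threshold}
For all $t \in \R$, we have $\E[\Delta_n(t)] \leq r_n$.
\end{proposition}

The proof uses two lemmas. The first is responsible for the cube root rate. Its vector $c$ need not be monotone, which is essential, because we apply it to orders induced by wrong directions.

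\begin{lemma} \label{lem:walk}
For $i = 1, \dots, n$, let $c_i \in [0,1]$, and let $\phi_i$ be continuously differentiable on $[0,1]$ with $\phi_i(c_i) = 0$ and $|\phi_i'| \leq L$, where $L > 0$. Then, for all $\delta > 0$,
\[
    \E \max_{1 \geq s_1 \geq \dots \geq s_n \geq 0} \, \sum_{i=1}^n \big\{\xi_i\phi_i(s_i) - \delta|s_i - c_i|\big\} \leq \frac{2L^2}{\delta}.
\]
\end{lemma}

The second lemma turns a bound on a mean into a bound on an exponential moment, which permits a union bound over the orders.

\begin{lemma} \label{lem:exp}
For every non-empty compact set $T \subset \R \times \R^n$,
\[
    \log \E \exp\Big(\max_{(a,v) \in T} \big\{a + \xi^{\top}v - \|v\|^2\big\}\Big) \leq \E \max_{(a,v) \in T} \big\{a + \xi^{\top}v\big\}.
\]
\end{lemma}

\begin{remark}
The most delicate step in BHL is the entropy bound for continuous $Q$, which is Lemma 3 in the arXiv version. Its brackets are specified by choosing one of $N$ brackets at each of $N'+1$ grid points, and their number is given as $N(N'+1)$. We count $N^{N'+1}$, which gives an entropy bound of order $\varepsilon^{-2}$ instead of $\varepsilon^{-1}$. Our proof has no such step, and it confirms the theorem as BHL state it.
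\end{remark}

\subsection{Convergence rate for the separated estimators}
The rates for $\hat{\alpha}_n$ and $\hat{F}_n$ follow from Theorem \ref{thm:bundled} by deterministic inequalities, with no preliminary identifiability or consistency argument.

\begin{theorem} \label{thm:separated}
Let $Q$ be finite, and let Assumptions \ref{assp:space} and \ref{assp:derivative} hold.
\begin{itemize}
    \item[(i)] There is a constant $C$ such that $\|\alpha - \alpha_0\| \leq C\rho_Q(F, \alpha)$ for all $(F, \alpha) \in \mathcal{F}$. Hence $\|\hat{\alpha}_n - \alpha_0\| = O_p(n^{-1/3})$.
    \item[(ii)] If Assumption \ref{assp:index} holds as well, $n^{1/3}v_n \to \infty$, and $2v_n \leq \overline{c} - \underline{c}$, then
    \[
        \left(\int_{\R}\int_{\underline{c} + v_n}^{\overline{c} - v_n} \big(\hat{F}_n(z,t) - F_0(z,t)\big)^2 \, dz \, dQ(t)\right)^{1/2} = O_p(n^{-1/3}).
    \]
\end{itemize}
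\end{theorem}

For $Q \neq 0$, the hypotheses of Theorem 3 of BHL imply ours, with $\underline{c}$ and $\overline{c}$ the endpoints of $\mathcal{C}_{\alpha_0}$. That theorem is therefore a special case.

\section{Empirical distribution as weighting measure} \label{sec:empirical_weight}
With $Q = \PP_n^Y$, the estimator of the index is unaffected by strictly increasing transformations of the response. BHL conjectured the rate $n^{-1/3}$ for this choice and left both the rate and consistency open. Since Proposition \ref{prop:threshold} holds for every $t$, it can also be applied at a threshold taken from the sample.

\begin{theorem} \label{thm:empirical}
Let $n \geq 2$, and let $(\hat{F}_n, \hat{\alpha}_n)$ satisfy \eqref{eq:basic} with $Q = \PP_n^Y$. Then
\[
    \E\big[\rho_{\PP_n^Y}(\hat{F}_n, \hat{\alpha}_n)^2\big] \leq r_n + 3/n
    \qquad \text{and} \qquad
    \E\big[\rho_{\PP^Y}(\hat{F}_n, \hat{\alpha}_n)^2\big] \leq C_d\, n^{-2/3},
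\]
where $C_d$ depends only on $d$. Theorem \ref{thm:separated} holds for this estimator, with $Q = \PP^Y$ in its assumptions and conclusions.
\end{theorem}

\section{Discussion} \label{sec:discussion}
The cube root rate in model \eqref{eq:model} comes from balancing two terms: the cost $n\delta^2$ of replacing a quadratic penalty by a linear one with slope $\delta$, and the expected maximum, of order $1/\delta$, of a random walk with drift $-\delta$. The dimension enters only through a term of lower order. We have not optimized the constants. Exact minimization is not required either: if \eqref{eq:basic} holds up to an additive error $\eta$, the bound in Theorem \ref{thm:bundled} grows by $2\eta$. Our results do not cover infinite weighting measures, and they do not decide whether $\hat{\alpha}_n$ converges faster than $n^{-1/3}$, as the simulations of BHL suggest.

\appendix

\section{Proofs} \label{sec:proofs}
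All suprema over $\mathcal{G}$ below are jointly measurable in $t$ and the random variables involved. Indeed, every monotone $h$ is a pointwise limit of continuous monotone functions, and the pairs $(h, \alpha)$ with continuous $h$ form a separable space under locally uniform convergence. By dominated convergence, $\mathcal{G}$ can thus be replaced by a fixed countable subclass. We write $\hat{g}_t(x) = \hat{F}_n(\hat{\alpha}_n^{\top}x, t)$.

\subsection{Proof of Theorem \ref{thm:bundled}}

\begin{proof}
Since $\hat{g}_t \in \mathcal{G}$, we have $\|\hat{g}_t - f_t\|_{\PP^X}^2 \leq \Delta_n(t) + 2\,\PP_n\ell_{\hat{g}_t, t}$ for each $t$. By \eqref{eq:basic}, the last term has a non-positive integral with respect to $Q$. Therefore
\begin{equation} \label{eq:integrated}
    \rho_Q(\hat{F}_n, \hat{\alpha}_n)^2 \leq \int_{\R} \Delta_n(t) \, dQ(t).
\end{equation}
Fubini's theorem and Proposition \ref{prop:threshold} give the risk bound, and Markov's inequality gives the rate.
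\end{proof}

\subsection{Proof of Proposition \ref{prop:threshold}}

\begin{proof}
We fix $t$ and drop it from the notation.

\emph{Symmetrization.} Let $q_g = (g - f)^2$ and $m_g = 4\ell_g - q_g$, both viewed as functions of $(x,y)$. Model \eqref{eq:model} gives $\PP\ell_g = \PP q_g$, so that
\[
    2\Delta_n = \sup_{g \in \mathcal{G}} \big\{(\PP - \PP_n)m_g - (\PP + \PP_n)q_g\big\}.
\]
Let $Z_i = (X_i, Y_i)$, and let $Z_1', \dots, Z_n'$ be an independent copy of the sample. Using Jensen's inequality, and then exchanging $Z_i$ and $Z_i'$ whenever $\xi_i = -1$, we get
\begin{align}
    2n\,\E[\Delta_n]
    & \leq \E \sup_{g \in \mathcal{G}} \sum_{i=1}^n \big\{\xi_i(m_g(Z_i') - m_g(Z_i)) - q_g(Z_i') - q_g(Z_i)\big\} \nonumber \\
    & \leq 2\,\E \sup_{g \in \mathcal{G}} \sum_{i=1}^n \big\{\xi_i m_g(Z_i) - q_g(Z_i)\big\}. \label{eq:symmetrized}
\end{align}
From here on we condition on the sample, so that only $\xi$ is random. With $b_i = 1\{Y_i \leq t\}$ and $c_i = f(X_i)$, we have $m_g(Z_i) = \phi_i(g(X_i))$ for
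\[
    \phi_i(u) = 4(b_i - u)^2 - 4(b_i - c_i)^2 - (u - c_i)^2.
\]
Note that $\phi_i(c_i) = 0$ and $|\phi_i'(u)| = |6u + 2c_i - 8b_i| \leq 8$ on $[0,1]$.

\emph{Counting the orders.} Given $\alpha$, sort the indices by increasing $\alpha^{\top}X_i$, breaking ties by increasing $i$. The resulting permutation $\pi$ is determined by which of the $\binom{n}{2}$ points $X_i - X_j$, $i < j$, lie in $\{w\colon \alpha^{\top}w > 0\}$. These half-spaces have VC dimension at most $d$. Indeed, any $d+1$ points satisfy a relation $\sum_k \lambda_k w_k = 0$ with some $\lambda_k > 0$, and no such half-space picks out exactly the $w_k$ with $\lambda_k > 0$. By the lemma of \citet{Sauer}, a class of VC dimension at most $d$ picks out at most $(m+1)^d$ subsets of $m$ points. Hence at most $n^{2d}$ permutations occur. The last supremum in \eqref{eq:symmetrized} is at most the maximum over these permutations of
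\[
    V_{\pi} = \max_{s \in M_{\pi}} \sum_{i=1}^n \big\{\xi_i\phi_i(s_i) - (s_i - c_i)^2\big\},
    \qquad M_{\pi} = \{s \in [0,1]^n\colon s_{\pi(1)} \geq \dots \geq s_{\pi(n)}\}.
\]

\emph{One order.} Apply Lemma \ref{lem:exp} to the pairs $(a,v)$ with $a = -\|s - c\|^2/256$ and $v_i = \phi_i(s_i)/128$, for $s \in M_{\pi}$. Since $\|v\|^2 \leq \|s - c\|^2/256$, this yields
\[
    128 \log \E\, e^{V_{\pi}/128} \leq \E \max_{s \in M_{\pi}} \sum_{i=1}^n \big\{\xi_i\phi_i(s_i) - (s_i - c_i)^2/2\big\}.
\]
By the inequality $u^2/2 \geq \delta|u| - \delta^2/2$ and Lemma \ref{lem:walk} with $L = 8$, the right-hand side is at most $n\delta^2/2 + 128/\delta$. For $\delta = 4n^{-1/3}$, this equals $40n^{1/3}$.

\emph{All orders.} Jensen's inequality now gives
\[
    \E \max_{\pi} V_{\pi} \leq 128 \log \sum_{\pi} \E\, e^{V_{\pi}/128} \leq 256\, d\log(n) + 40n^{1/3} = nr_n,
\]
and the claim follows from \eqref{eq:symmetrized}.
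\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:walk}]
With $D_i(u) = 1\{u < s_i\} - 1\{u < c_i\}$, the sum to be maximized equals
\[
    \int_0^1 \sum_{i=1}^n \big\{\xi_i\phi_i'(u)D_i(u) - \delta|D_i(u)|\big\} \, du.
\]
It suffices to bound the expected maximum of the integrand by $2L^2/\delta$ for each fixed $u$. As $s$ is non-increasing, there is a $j \in \{0, \dots, n\}$ with $1\{u < s_i\} = 1\{i \leq j\}$ for all $i$. The integrand is then $S_j - \delta N_j$, where
\[
    S_j = \sum_{i=1}^n \xi_i\phi_i'(u)\big(1\{i \leq j\} - 1\{u < c_i\}\big),
    \qquad
    N_j = \sum_{i=1}^n \big|1\{i \leq j\} - 1\{u < c_i\}\big|.
\]
Let $k$ be a minimizer of the non-random sequence $N_j$. The triangle inequality gives $|j - k| \leq N_j + N_k \leq 2N_j$. Since $\E[S_k] = 0$, it follows that
\[
    \E \max_j \{S_j - \delta N_j\} \leq \E \max_j W_j, \qquad W_j = S_j - S_k - \delta|j - k|/2.
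\]
As $j$ moves away from $k$ in either direction, $W_j$ is a random walk that starts at $0$ and has independent increments $\pm\xi_i\phi_i'(u) - \delta/2$. For $\theta = \delta/L^2$ we have $\cosh(\theta\phi_i'(u)) \leq e^{\theta^2L^2/2} = e^{\theta\delta/2}$, so $e^{\theta W_j}$ is a positive supermartingale in each direction, started at $1$. Such a process exceeds $e^{\theta x}$ with probability at most $e^{-\theta x}$. Each of the two one-sided maxima of $W_j$ is thus non-negative with mean at most $1/\theta$, and $\E\max_j W_j \leq 2/\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
For $n = 1$, let $w_{\pm} = \max_T \{a \pm v - v^2\}$ be attained at $(a_{\pm}, v_{\pm})$. Inserting each maximizer into the other problem shows that $2v_- \leq w_+ - w_- \leq 2v_+$. Hence $(w_+ - w_-)^2 \leq 4(v_+^2 + v_-^2)$, and $\log\cosh(x) \leq x^2/2$ gives
\[
    \log\frac{e^{w_+} + e^{w_-}}{2}
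    \leq \frac{w_+ + w_-}{2} + \frac{v_+^2 + v_-^2}{2}
    = \frac{(a_+ + v_+) + (a_- - v_-)}{2}
    \leq \E\max_T \{a + \xi_1 v\}.
\]
For $n > 1$, let $W$ be the maximum on the left-hand side of the lemma, and put
\[
    W_{\pm} = \max_T \Big\{a \pm v_n + \sum_{i < n}(\xi_iv_i - v_i^2)\Big\}.
\]
The case $n = 1$, applied conditionally on $\xi_1, \dots, \xi_{n-1}$, gives $\E\, e^W \leq \E\, e^{(W_+ + W_-)/2}$. By the Cauchy--Schwarz inequality,
\[
    \log\E\, e^W \leq \tfrac{1}{2}\log\E\, e^{W_+} + \tfrac{1}{2}\log\E\, e^{W_-}.
\]
By induction, $\log \E\, e^{W_{\pm}} \leq \E\max_T\{a \pm v_n + \sum_{i<n}\xi_iv_i\}$. The average of these two bounds is $\E\max_T\{a + \xi^{\top}v\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:separated}}

\begin{proof}
Fix $(F, \alpha) \in \mathcal{F}$, and write $\varepsilon = \|\alpha - \alpha_0\|$ and $e_t(x) = F(\alpha^{\top}x, t) - F_0(\alpha_0^{\top}x, t)$.

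(i) The set $\mathcal{X}$ is convex and has positive volume, so its interior contains a closed ball with some center $x_0$ and radius $2r > 0$. Let $B$ be the concentric ball of radius $r$. For $t \in A$, let $\kappa_t > 0$ be the minimum of $|F_0^{(1)}(z,t)|$ over $|z - \alpha_0^{\top}x_0| \leq 2r$. We may assume $\varepsilon > 0$. The vector $v = r(\alpha_0 - \alpha)/\varepsilon$ has length $r$ and satisfies
\[
    \alpha_0^{\top}v = r\varepsilon/2 = -\alpha^{\top}v.
\]
A shift by $v$ therefore raises the true index and lowers the candidate index. By monotonicity of $F$ and $F_0$,
\[
    e_t(x + v) - e_t(x) \geq \kappa_t r\varepsilon/2, \qquad x \in B, \ t \in A.
\]
Thus $\kappa_t^2r^2\varepsilon^2/8 \leq e_t(x+v)^2 + e_t(x)^2$. Integration over $B \times A$ with respect to $dx \, dQ(t)$ gives
\[
    \varepsilon^2 \, \frac{r^2\,\mathrm{vol}(B)}{8} \int_A \kappa_t^2 \, dQ(t) \leq \frac{2}{\underline{p}}\,\rho_Q(F, \alpha)^2.
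\]
The coefficient of $\varepsilon^2$ is positive and does not depend on $(F, \alpha)$. This proves the inequality, and Theorem \ref{thm:bundled} gives the rate.

(ii) Let $\eta = \varepsilon\sup_{x \in \mathcal{X}}\|x\|$, and define
\[
    a_t(z) = \big(F(z + \eta, t) - F_0(z,t)\big)_+, \qquad b_t(z) = \big(F_0(z,t) - F(z - \eta, t)\big)_+.
\]
For $x \in \mathcal{X}$ we have $|\alpha^{\top}x - \alpha_0^{\top}x| \leq \eta$, so both $a_t(\alpha_0^{\top}x)$ and $b_t(\alpha_0^{\top}x)$ are at most $|e_t(x)|$. By Assumption \ref{assp:index}, the norms of $a$ and $b$ in $L_2(dz \, dQ)$ over $(\underline{c}, \overline{c}) \times \R$ are at most $\underline{q}^{-1/2}\rho_Q(F, \alpha)$. For $z \in (\underline{c} + \eta, \overline{c} - \eta)$ and $Q$-almost all $t$, the Lipschitz condition gives
\[
    |F(z,t) - F_0(z,t)| \leq a_t(z - \eta) + b_t(z + \eta) + K\eta.
\]
So the $L_2(dz \, dQ)$-norm of $F - F_0$ over $(\underline{c} + \eta, \overline{c} - \eta) \times \R$ is at most
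\[
    2\underline{q}^{-1/2}\rho_Q(F, \alpha) + K\eta\,\big((\overline{c} - \underline{c})Q(\R)\big)^{1/2}.
\]
For $(F, \alpha) = (\hat{F}_n, \hat{\alpha}_n)$, both terms are $O_p(n^{-1/3})$, and $\eta \leq v_n$ with probability tending to one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:empirical}}

\begin{proof}
Inequality \eqref{eq:integrated} holds for every realization of the sample, so it also applies to $Q = \PP_n^Y$. Separating the last observation gives $n\Delta_n(t) \leq (n-1)\Delta_{n-1}(t) + 3$ for all $t$, and the process $\Delta_{n-1}$ is independent of $Y_n$. By exchangeability and Proposition \ref{prop:threshold},
\[
    \E\big[\rho_{\PP_n^Y}(\hat{F}_n, \hat{\alpha}_n)^2\big] \leq \E[\Delta_n(Y_n)] \leq \frac{(n-1)r_{n-1} + 3}{n} \leq r_n + \frac{3}{n}.
\]

For the second bound, let $E(t) = \|\hat{g}_t - f_t\|_{\PP^X}^2 \leq 1$, and let $G$ be the distribution function of $Y$. If $s \leq t \leq s'$, monotonicity in the threshold implies
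\[
    |\hat{g}_t - f_t| \leq \max\big(|\hat{g}_s - f_s|, |\hat{g}_{s'} - f_{s'}|\big) + (f_{s'} - f_s).
\]
Since $0 \leq f_{s'} - f_s \leq 1$ and $\PP^X f_s = G(s)$, we obtain
\begin{equation} \label{eq:sandwich}
    E(t) \leq 2E(s) + 2E(s') + 2\big(G(s') - G(s)\big).
\end{equation}
We may assume that $Y_i = G^{-1}(U_i)$ with independent uniform variables $U_i$. Divide $(0,1)$ into $k = \lceil n^{2/3} \rceil$ consecutive intervals $I_1, \dots, I_k$ of length $1/k$. By Chernoff's bound, outside an event of probability at most $ke^{-n/(8k)}$, each interval contains at least $n/(2k)$ of the $U_i$. In that case, let $s_j$ minimize $E$ over $\{Y_i\colon U_i \in I_j\}$, so that
\[
    \frac{1}{k}\sum_{j=1}^k E(s_j) \leq 2\int E \, d\PP_n^Y.
\]
For $u \in I_j$ with $1 < j < k$, apply \eqref{eq:sandwich} to $s_{j-1} \leq G^{-1}(u) \leq s_{j+1}$. On $I_1$ and $I_k$, use $E \leq 1$. The differences $G(s_{j+1}) - G(s_{j-1})$ sum to at most $2$, and hence
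\[
    \int E \, d\PP^Y = \int_0^1 E(G^{-1}(u)) \, du \leq \frac{4}{k}\sum_{j=1}^k E(s_j) + \frac{6}{k} \leq 8\int E \, d\PP_n^Y + \frac{6}{k}.
\]
Taking expectations yields
\[
    \E\big[\rho_{\PP^Y}(\hat{F}_n, \hat{\alpha}_n)^2\big] \leq 8(r_n + 3/n) + 6/k + ke^{-n/(8k)} \leq C_d\, n^{-2/3}.
\]
The proof of Theorem \ref{thm:separated} uses the estimator only through the bound $\rho_Q(\hat{F}_n, \hat{\alpha}_n) = O_p(n^{-1/3})$, so the last assertion follows.
\end{proof}

\end{document}
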